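\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\si}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{A Short Proof of the Algebraic Hypergraph Regularity Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tao's algebraic regularity lemma splits a graph definable in a finite field into boundedly many quasirandom pieces, with a power-saving error. Chevalier and Levi extended it to hypergraphs and to the difference fields $(F_q^{alg},x^q)$, in an \'etale form and in a classical form.

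We give a short proof of both forms. The necessary covers are written down explicitly, by freezing variables of one polynomial at generic base points, and one commutator argument supplies the linear disjointness. The proof also improves the error for $n$-uniform hypergraphs from $O(q^{-2^{-n-1}})$ to $O(q^{-2^{-n}})$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short proof of the two algebraic hypergraph regularity lemmas of Chevalier and Levi \cite[Theorems 5.2.5 and 5.3.3]{CL}. It simplifies their argument in two ways. First, the refinement on which everything rests is given by a formula. Second, we never compute the measure of a general definable set, and only compare the sizes of irreducible varieties. As a by-product the exponents in the error terms are at least doubled, which answers the question raised after \cite[Theorem 5.2.5]{CL}.

Tao \cite{Tao} showed that if a graph $\phi\subseteq X\times Y$ is definable in $F_q$ by a formula of bounded length, then $X$ and $Y$ have partitions of bounded size such that $\phi$ is $O(q^{-1/4})$-regular on every pair of parts. For a hypergraph $\phi\subseteq X_1\times\dots\times X_n$ one has to partition all the smaller products $\prod_{i\in u}X_i$. Chevalier and Levi do so for sets of finite total dimension in $K_q=(F_q^{alg},x^q)$. Their \'etale lemma says that $\phi$ becomes quasirandom on the components of suitable finite covers of these products. Their classical lemma turns the covers into partitions by choosing sections. We prove these as Theorems \ref{thm:etale} and \ref{thm:classical}. Corollary \ref{cor:definable} is the resulting statement for definable hypergraphs.

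\bigskip

The main difficulty is to find the covers. The covers which make one level quasirandom create new hypergraphs on the levels below, and these must be treated too. In \cite{CL} this is done by a descending induction, using effective algebraic closures over an existentially closed base. Further linear disjointness lemmas and a Galois-theoretic formula for the measure then give a stochastic independence theorem, and hence quasirandomness.

We encode the data by one polynomial $P(x_1,\dots,x_n;t)$ and fix generic points $b_1,\dots,b_n$. Over $(x_i)_{i\in u}$ we adjoin the roots of all the polynomials obtained from $P$ by keeping some of these variables and replacing every other $x_j$ by $b_j$. This works on all levels at once (Lemma \ref{lem:fold}). It follows that certain fibre products have the expected irreducible components, so that the twisted Lang--Weil estimates give their sizes. Inclusion--exclusion and the Cauchy--Schwarz inequality finish the proof.

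\bigskip

We end with the sources of these ideas and some related work. Systems of varieties, the \'etale point of view, the plan of deducing quasirandomness from linear disjointness, and the use of sections are all due to \cite{CL}. So is Lemma \ref{lem:count}(1), which we prove again. Copying variables into the base field is also a step in the proof of \cite[Lemma 3.1.5]{CL}. No result of \cite{CL} is assumed here. We do not revisit its stationarity theorem, or its question about definable partitions.

Freezing variables is an algebraic version of regularisation by random sampling, as in \cite{Ishigami}. The commutator argument is modelled on Moore's proof that simplicial groups are Kan complexes (see \cite[\S17]{May}). The box norm and its properties come from Gowers \cite{Gowers06,Gowers07}. The expansion in Proposition \ref{prop:nu} is the usual way to apply a linear forms condition \cite{GT}, and squaring a fibrewise estimate is how Tao obtains his exponent $1/4$. For graphs there is a stability-theoretic proof \cite{PS}, a version in $K_q$ \cite{DT}, and a version for definable groups \cite{PSt}.

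\bigskip

Section 2 collects what we need about difference fields and counting. Section 3 constructs the refinement and proves the linear disjointness lemma. Section 4 deduces quasirandomness, and Section 5 proves the regularity lemmas.

\section{Counting points in ACFA}

\subsection{Background and notation}

We refer to \cite{Cohn65,CH} for difference algebra and ACFA. Throughout, $(K,\si)$ is an $\aleph_1$-saturated model of ACFA. A \emph{base field} is a countable, algebraically closed, inversive difference subfield of $K$. We use three standard facts.
\begin{itemize}
\item Every countable difference field extending a base field $A$ embeds in $K$ over $A$.
\item If a definable map has finite fibres, then their sizes are bounded, and each point is algebraic over the inversive difference field generated by its image and the parameters.
\item Fields which are algebraically independent over a common algebraically closed subfield are linearly disjoint over it.
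\end{itemize}

Let $A$ be a base field and $x$ a tuple. Write $A(x)_\si$ for the difference field generated by $x$ over $A$, and $A\gen{x}$ for its perfect inversive hull. A difference field of finite degree over $A\gen{x}$ is again perfect and inversive. The \emph{dimension} of $x$ over $A$ is the transcendence degree of $A(x)_\si/A$. It will always be finite. Tuples are \emph{independent} over $A$ if their dimensions add. Write $x\cong_A x'$ if some difference isomorphism $A\gen{x}\to A\gen{x'}$ over $A$ sends $x$ to $x'$.

\medskip

\noindent\textbf{Convention:} A \emph{variety} is the solution set of finitely many difference equations. Each variety $X$ over $A$ will come with an \emph{expected dimension} $d$, which bounds the dimensions of its points. Unless we specify it, $d$ is the largest of these dimensions, which is the total dimension of $X$. A point is \emph{generic} if its dimension is $d$, and a \emph{component} is an irreducible component of dimension $d$.

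\medskip

Thus $X$ has finitely many components, each generic point lies in exactly one of them, and the components correspond to the $\cong_A$-classes of generic points. Components remain irreducible over larger base fields.

\subsection{Invariant polynomials}

\emph{We fix a variety $X$ over a base field $A$.}

\begin{definition}
Let $P(x;t)$ be a monic polynomial in $t$ whose coefficients are difference polynomials in $x$ over $A$. We call $P$ invariant on $X$ if, for every generic $a\in X$, the splitting field of $P(a;t)$ over $A(a)_\si$ is closed under $\si$.
\end{definition}

The condition at $a$ says that the polynomial obtained by applying $\si$ to the coefficients also splits in this field. It therefore depends only on the component of $a$. A product of invariant polynomials is invariant.

\begin{lemma}\label{lem:poly}
Let $a\in X$ be generic and let $L\leq K$ be a difference field of finite degree $D$ over $A\gen{a}$. There is an invariant $P$ of degree at most $D!$ such that the splitting field of $P(a;t)$ over $A\gen{a}$ contains $L$.
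\end{lemma}

\begin{proof}
Since $\si$ maps each of $A\gen{a}$ and $L$ onto itself, it preserves the normal closure $A\gen{a}(c)$ of $L$. So $\si(c)$ and the conjugates of $c$ are polynomials in $c$ over $A\gen{a}$. Replace $c$ by its image under a high power of $\si$ and, in positive characteristic, of the Frobenius. Then these polynomials, and the minimal polynomial $t^m+\sum_{j\geq1} c_jt^{m-j}$ of $c$, have coefficients in $A(a)_\si$. Hence $A(a)_\si(c)$ is a splitting field closed under $\si$.

Write $c_j=g_j(a)/h(a)$ with difference polynomials $g_j,h$. After multiplying them by a common factor, we may assume that they vanish on the components not containing $a$. Take $P=t^m+\sum_j g_jh^{j-1}t^{m-j}$. At $a$ its roots are the conjugates of $h(a)c$, and on the other components it equals $t^m$.
\end{proof}

\subsection{The twisted Lang--Weil estimates}

\emph{Whenever we count, $K$ is an ultraproduct of a sequence of fields $K_q$ with $q\to\infty$.}

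\medskip

Such a $K$ is a model of ACFA by \cite{Hru}. We write $q$ for the resulting nonstandard integer. An \emph{internal} set or function is an ultraproduct of sets or functions, and $|X|$ denotes nonstandard cardinality. Constants, including those in $O(\cdot)$, are standard. An internal subset of a variety of expected dimension $d$ is \emph{negligible} if its size is $O(q^{d-1})$, and \emph{large} if its size is at least $q^d/C$ for a constant $C$.

For $F=A(x)_\si$, the \emph{limit degree} $\mathrm{ld}(F/A)$ is the eventual value of the degrees $[A(x,\dots,\si^{m+1}x):A(x,\dots,\si^mx)]$. It is multiplicative in towers and equals $1$ for finite extensions \cite{Cohn56}.

\begin{theorem}[\cite{Hru}, see also \cite{SV}]\label{thm:LW}
Let $X$ be an irreducible variety of dimension $d$ over a base field $A$. Let $x\in X$ be generic and $F=A(x)_\si$. Then
\[
|X|=\mu(F/A)\,q^d+O(q^{d-1/2}),\qquad\text{where }\ \mu(F/A)=\frac{\mathrm{ld}(F/A)}{[F:\si(F)]_{insep}}.
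\]
\end{theorem}

This is \cite[Theorem 1.1]{Hru} for the correspondence given by the algebraic locus of $(\bar x,\si\bar x)$, where $\bar x=(x,\dots,\si^mx)$ and $m$ is large.

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item If $F'$ is a difference field of finite degree over $F$, then $\mu(F'/A)=\mu(F/A)$.
\item Let $f\geq0$ be an internal function on a variety $X$ over $A$ which is finite at each generic point. Then $f$ is bounded by one constant outside a negligible set. In particular, an internal set without generic points is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The limit degrees agree. For the denominators, compute the inseparable degree of $F'/\si(F)$ through $F$ and through $\si(F')$, and note that the extensions $F'/F$ and $\si(F')/\si(F)$ are isomorphic.

(2) Consider the sets $\{f>C\}$ for $C\in\mathbb N$, together with the complements of the countably many subvarieties over $A$ of less than the expected dimension. These internal sets have empty intersection. By saturation, finitely many of them already have empty intersection. For an internal set $S$, take $f=q\I_S$.
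\end{proof}

\section{Systems of varieties and an explicit refinement}

\subsection{Systems of varieties}

We recall the setting of \cite[Section 3]{CL}. Let $V$ be a finite set. For $u\subseteq V$, write $\partial u$ for the set of proper subsets of $u$. The letter $I$ always denotes a downward closed family of subsets of $V$.

\begin{definition}
A system $\Om$ on $V$ over $A$ consists of varieties $\Om(u)$ of finite total dimension $d_u$, for $u\subseteq V$, with commuting dominant projections $\Om(u)\to\Om(v)$, $z\mapsto z_v$, for $v\subseteq u$. Here $\Om(\emptyset)$ is a point, and the vertices of a generic point are independent, so that $d_u=\sum_{i\in u}d_i$.

For $|u|\geq2$, let $\Om(u)^-$ be the fibre product of $(\Om(v))_{v\in\partial u}$. We require that $\rho_u:\Om(u)\to\Om(u)^-$ has finite fibres and that, for generic $z$, the field $A(z)_\si$ is the splitting field over $A(\rho_uz)_\si$ of a given finite family of polynomials $\mathcal P_u$.

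The system is irreducible if $\Om(V)$ is absolutely irreducible. A refinement of $\Om$ is a system $\Om'$, over an extension of $A$, with compatible finite dominant projections $\Om'(u)\to\Om(u)$. It is surjective if $\Om'(V)\to\Om(V)$ is generically surjective.
\end{definition}

A quantity is \emph{bounded in terms of the degrees} if it is bounded by a function of $|V|$ and the degrees of the products $\prod\mathcal P_u$.

An \emph{$I$-chain} in $\Om$ is a family $W$ of sets $W(v)\subseteq\Om(v)$, for $v\in I$, which the projections map into one another. We define $W(u)^-$ in the same way as $\Om(u)^-$.

Put $X_i=\Om(\{i\})$ and $X_u=\prod_{i\in u}X_i$. A point $z\in\Om(u)$ is generic exactly when its image $a\in X_u$ is generic. In that case $A(z)_\si/A(a)_\si$ is finite, of degree bounded in terms of the degrees.

\subsection{The refinement}\label{sec:refinement}

\emph{From here to the end of Section 4, $\Om$ is a system over a base field $A$. It need not be irreducible.}

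\medskip

For each nonempty $u$ and each component of $\Om(u)$, take a generic point $z$ with image $a\in X_u$ and apply Lemma \ref{lem:poly} to $A\gen{z}/A\gen{a}$. This gives a polynomial in $x_u$ and $t$. Let $P(x_V;t)$ be the product of all these polynomials. It is invariant on $X_V$. Apart from the bound in Lemma \ref{lem:basic}(2), everything below remains true if we multiply $P$ by further invariant polynomials.

Choose a set $\beta_i\subseteq X_i$ of \emph{base points}, consisting of one generic point from each component of $X_i$, so that all the base points together are independent over $A$. Let $B$ be the base field they generate over $A$. For $v\subseteq V$ put
\[
P_v(x_v;t)=\prod_{b\,\in\,\prod_{j\notin v}\beta_j}P(x_v,b;t).
\]
When $\Om$ is irreducible this product has a single factor.

\begin{definition}
$\Om'(u)$ is the variety over $B$ of all tuples $(z,r)$, where $z\in\Om(u)$ has image $a\in X_u$, $r=(r_v)_{\emptyset\neq v\subseteq u}$, and $r_v$ lists the roots of $P_v(a_v;t)$ with multiplicity, in some order. Its expected dimension is $d_u$.
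\end{definition}

There are evident projections $\Om'(u)\to\Om'(v)$. The projection $\Om'(u)\to\Om(u)$ is surjective with finite fibres. From now on, \emph{generic} means generic over $B$ unless we say otherwise.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Let $y=(z,r)\in\Om'(u)$ be generic, with image $a\in X_u$. Then $B(y)_\si=B(z)_\si(r)$, which is finite over $B(a)_\si$, and $B\gen{y}=B\gen{a}(r)$.
\item If $\Om$ is irreducible, the number of components of $\Om'(u)$ is bounded in terms of the degrees.
\item Let $Y,Y'$ be components of $\Om'(u)$, where $|u|\geq2$. The number of $y'\in Y'$ with $\rho_uy'=\rho_uy$ is the same for all generic $y\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each tuple $(a_v,b)$ is a generic point of $X_V$ over $A$. As $P$ is invariant, $B(z)_\si(r)$ and $B\gen{a}(r)$ are closed under $\si$. The second field contains $z$ by the choice of $P$.

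(2) All generic points $z$ of $\Om(u)$ are isomorphic over $B$. So the $\cong_B$-class of $y$ is determined by an extension of $\si$ from $B\gen{z}$ to the splitting field of $\prod_{v\subseteq u}P_v(a_v;t)$, together with an ordering of the roots. There are at most $(m!)^2$ choices, where $m=2^{|V|}\deg P$, and Lemma \ref{lem:poly} bounds $\deg P$.

(3) By (1), all such $y'$ have coordinates in $B\gen{y}$. For another generic point $y_1\in Y$, the isomorphism $B\gen{y}\to B\gen{y_1}$ therefore matches the two sets being counted.
\end{proof}

\noindent\textbf{Example:} Let $X_1,X_2$ be the fixed field and $P=t^2-x_1x_2$, in characteristic other than $2$. The covers of $X_1$ and $X_2$ adjoin $\sqrt{x_1b_2}$ and $\sqrt{b_1x_2}$. Their components separate the squares from the non-squares, which is the regular partition of the graph ``$x_1x_2$ is a square''.

\subsection{Linear disjointness}\label{sec:fold}

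Quasirandomness involves two copies of each variable. A \emph{vertex} is an element of $V\times\{0,1\}$. A \emph{face} is a partial function $e:V\to\{0,1\}$, viewed as a set of vertices. We identify $u\subseteq V$ with the face $u\times\{0\}$.

Take generic points $a_p\in X_i$, one for each vertex $p=(i,k)$, which are independent over $B$. A face $e$ with domain $v$ gives a point $a_e\in X_v$. Let $R(e)$ be the set of roots of $P_v(a_e;t)$, and put
\begin{gather*}
\cS(e)=B\gen{a_e}\big(R(e'):e'\subseteq e\big),\qquad
\cS(e)^-=B\gen{a_e}\big(R(e'):e'\subsetneq e\big),\\
H_p=B\gen{a_{p'}:p'\neq p}^{alg}.
\end{gather*}
The next lemma is the heart of the paper. In its proof, ``fix'' means ``fix pointwise''.

\begin{lemma}\label{lem:fold}
Let $e$ be a face and $p_0\in e$. Let $M$ be the field generated by $H_{p_0}$, $B\gen{a_{p_0}}$ and the sets $R(e')$ for all faces $e'\not\supseteq e$. Then $\cS(e)$ is linearly disjoint from $M$ over $\cS(e)^-$.
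\end{lemma}

\begin{proof}
The extension $\cS(e)/\cS(e)^-$ is finite and Galois, so it is enough to extend each $\gamma$ in its Galois group to an automorphism fixing $M$. Let $F$ be the compositum of all the $B\gen{a_p}$, and let $\Gamma=\mathrm{Gal}(F^{alg}/F)$. By independence over $B$, $\gamma$ extends to an element of $\Gamma$. We correct this element one vertex at a time.

\medskip

\noindent\textbf{Claim.} \emph{For every $g\in\Gamma$ and every vertex $p$ there is $g_p\in\Gamma$ such that:}
\begin{itemize}
\item[(a)] \emph{$g_p$ fixes $H_p$, and hence fixes $R(e')$ whenever $p\notin e'$;}
\item[(b)] \emph{if $p\in e'$ and $g$ fixes $R(e'\setminus\{p\})$, then $g_p=g$ on $R(e')$.}
\end{itemize}

\noindent\emph{Proof of claim.} Say $p=(i,k)$, and put
\[
E=A\gen{\beta_j,a_{(j,0)},a_{(j,1)}:j\neq i}^{alg},\qquad N=E\gen{a_p}^{alg}.
\]
Let $b\in\beta_i$ lie in the same component as $a_p$. Both points are generic over $E$, so $a_p\cong_Eb$. Extend this isomorphism to a field isomorphism $\theta:N\to E\gen{b}^{alg}$. If $p\in e'$, then by the definition of the polynomials $P_v$,
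\begin{equation}\label{eq:theta}
R(e')\subseteq N\qquad\text{and}\qquad\theta(R(e'))\subseteq R(e'\setminus\{p\}).
\end{equation}
Each of $E$, $N$, $\theta(N)$ is the algebraic closure of a subfield of $F$, so $g$ preserves it. The commutator $g\theta^{-1}g^{-1}\theta$ is thus an automorphism of $N$. It fixes $E$ because $\theta$ does, and it fixes $A\gen{a_p}$ because $g$ fixes $A\gen{a_p}$ and $A\gen{b}$.

Since $N$ and $H_p$ are linearly disjoint over $E$, the commutator extends to an automorphism $g_p$ of $F^{alg}$ fixing $H_p$. Then $g_p$ fixes $F$, (a) holds, and (b) follows from (\ref{eq:theta}). This proves the claim.

\medskip

Apply the claim at each vertex of $e$ in turn, ending with $p_0$. We check that, once a set $e_0\subseteq e$ of vertices has been treated, the current automorphism
\begin{itemize}
\item[(i)] agrees with $\gamma$ on $R(e)$ and fixes $R(e')$ for all $e'\subsetneq e$;
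\item[(ii)] fixes $R(e')$ for all faces $e'\not\supseteq e_0$.
\end{itemize}
This holds for $e_0=\emptyset$. Let $p$ be the next vertex. Faces not containing $p$ are dealt with by (a). Suppose that $p\in e'$, and that $e'\subseteq e$ or $e'\not\supseteq e_0$. Then the current automorphism fixes $R(e'\setminus\{p\})$, by (i) or (ii) respectively. By (b), the action on $R(e')$ does not change. So (i) and (ii) hold for $e_0\cup\{p\}$.

The final automorphism extends $\gamma$ by (i), and fixes $M$ by (ii) and (a).
\end{proof}

\section{Fibre products and quasirandomness}

\subsection{Adding a face}

A \emph{complex} is a downward closed set $\Delta$ of faces. Let $W$ be a chain defined on the domains of these faces. We write $W(\Delta)$ for the set of families $(x_e)_{e\in\Delta}$, with $x_e\in W(\mathrm{dom}\,e)$, which are compatible with the projections. For instance $W(\partial u)=W(u)^-$.

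A \emph{chain of components} is a chain $Z$ in $\Om'$ in which each $Z(v)$ is a component of $\Om'(v)$. The variety $Z(\Delta)$ then projects with finite fibres to a product of varieties $X_i$, one for each vertex of $\Delta$. Its expected dimension $d_\Delta$ is the dimension of that product. For a subcomplex $\Delta_0$ and $y\in Z(\Delta_0)$, we write $Z(\Delta)_y$ for the fibre above $y$.

\begin{proposition}\label{prop:face}
Let $Z$ be a chain of components. Let $\Delta$ and $\Delta\cup\{e\}$ be complexes, where $e\notin\Delta$ and $|e|\geq2$. Let $\Delta_0\subseteq\Delta$ be a subcomplex which omits some vertex $p_0$ of $e$, and let $y\in Z(\Delta_0)$ be generic. Consider the projection
\[
Z(\Delta\cup\{e\})_y\longrightarrow Z(\Delta)_y
\]
of varieties over $E=B\gen{y}^{alg}$, of expected dimension $d=d_\Delta-d_{\Delta_0}$. It induces a bijection on components, and the sizes of the two varieties differ by $O(q^{d-1/2})$.
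\end{proposition}

\begin{proof}
We use induction on $|e|$. Let $u$ be the domain of $e$. The product of the $Z(\{i\})$, $i\in u$, has exactly one component. We reach $Z(u)^-$ from it by adding smaller faces. So, by the induction hypothesis with $\Delta_0=\{\emptyset\}$, the variety $Z(u)^-$ has exactly one component.

Fix a generic $c\in Z(u)$. Let $x\in Z(\Delta)_y$ be generic over $E$, so that $x$ is generic in $Z(\Delta)$ over $B$. Its restriction $x^-$ to the proper subsets of $e$ is generic in $Z(u)^-$. Hence $x^-\cong_B\rho_uc$, and we can form the difference ring
\[
T=E\gen{x}\otimes_{B\gen{x^-}}B\gen{c}.
\]
The vertices of $x$ give independent generic points $a_p$, which we complete to a family as in Section \ref{sec:fold}. By Lemma \ref{lem:basic}(1), $B\gen{x^-}=\cS(e)^-$, and $B\gen{c}$ is isomorphic to $\cS(e)$ as a pure field extension of it. Also $E\gen{x}\subseteq M$, because $E\subseteq H_{p_0}$ and no face of $\Delta$ contains $e$. So $T$ is a field by Lemma \ref{lem:fold}.

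Embedding $T$ in $K$ over $E$ gives a generic point $(x',c')$ of $Z(\Delta\cup\{e\})_y$ with $x'\cong_Ex$. Conversely, for any such point, $c'$ is generic in $Z(u)$. So there is a difference homomorphism $T\to K$ over $E$ sending $(x,c)$ to $(x',c')$, and it is injective because $T$ is a field. Thus exactly one component lies above the component of $x$.

The two components have the same $\mu$, by Lemmas \ref{lem:basic}(1) and \ref{lem:count}(1). Now sum Theorem \ref{thm:LW} over the components.
\end{proof}

\subsection{Quasirandomness}

\emph{We fix $I$ and $u\notin I$ with $|u|\geq2$ and $\partial u\subseteq I$, and an $(I\cup\{u\})$-chain of components $Z$. We write $\e_u=q^{-2^{-|u|}}$.}

\medskip

For $w\subseteq u$, let $I[w]$ be the complex of faces which have domain in $I$ and take the value $0$ outside $w$. This is $I$ with the vertices of $w$ doubled. Each $\iota\in\{0,1\}^w$ picks out a copy of $I$ in $I[w]$, and so gives a projection $x\mapsto x^\iota$ from $Z(I[w])$ to $Z(I)$. For an internal real function $f$ on $Z(I)$, put
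\[
Q_w(f)=q^{-d_I-d_w}\sum_{x\in Z(I[w])}\ \prod_{\iota\in\{0,1\}^w}f(x^\iota).
\]
Let $i\in u\setminus w$, and let $\Delta_0$ consist of the faces of $I[w]$ whose domain omits $i$. Then $I[w\cup\{i\}]$ is two copies of $I[w]$ glued along $\Delta_0$, so
\begin{equation}\label{eq:square}
Q_{w\cup\{i\}}(f)=q^{-d_{\Delta_0}}\sum_{y\in Z(\Delta_0)}\Big(q^{-d_i}\sum_{x\in Z(I[w])_y}\ \prod_{\iota\in\{0,1\}^w}f(x^\iota)\Big)^2.
\end{equation}
Without the square, the right-hand side is $Q_w(f)$. Define the box norm by $\|f\|=Q_u(f)^{2^{-|u|}}$.

\begin{lemma}\label{lem:box}
\begin{enumerate}
\item $\|\cdot\|$ is a seminorm.
\item $\|f\I_{W(I)}\|\leq\|f\|$ for every internal $I$-chain $W$ in $Z$.
\item $|\sum_{Z(I)}f|\leq Cq^{d_I}\|f\|$, with $C$ independent of $f$.
\item If $f$ is bounded and vanishes at all generic points, then $\|f\|=O(\e_u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The form $q^{-d_I-d_u}\sum_x\prod_\iota f_\iota(x^\iota)$ in $2^{|u|}$ functions splits as in (\ref{eq:square}) in each direction $i\in u$. Applying Cauchy--Schwarz once in each direction bounds it by $\prod_\iota\|f_\iota\|$. Expanding $Q_u(f+g)$ then gives the triangle inequality.

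(2) Let $v\in I$. As $u\not\subseteq v$, we can choose $i\in u\setminus v$ and take $w=u\setminus\{i\}$. Multiplying $f$ by the indicator of $x_v\in W(v)$ only deletes some of the squares in (\ref{eq:square}). Do this for each $v$ in turn.

(3) Since $|Z(\Delta_0)|=O(q^{d_{\Delta_0}})$, Cauchy--Schwarz in (\ref{eq:square}) gives $Q_w(f)^2=O(Q_{w\cup\{i\}}(f))$. Iterate from $w=\emptyset$.

(4) The terms of $Q_u(f)$ vanish at the generic points of $Z(I[u])$, so $Q_u(f)=O(q^{-1})$ by Lemma \ref{lem:count}(2).
\end{proof}

\begin{proposition}\label{prop:nu}
For $x\in Z(I)$, let $\nu(x)$ be the number of points of $Z(u)$ above the image of $x$ in $Z(u)^-$. Then $\|\nu-1\|=O(\e_u)$.
\end{proposition}

\begin{proof}
Fix $i\in u$ and use (\ref{eq:square}) with $w=u\setminus\{i\}$ and $f=\nu-1$. Identify $\{0,1\}^w$ with the set of faces which have domain $u$ and contain $(i,0)$. Expanding the product, the inner sum becomes
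\[
\sum_{J\subseteq\{0,1\}^w}(-1)^{|J|}\,\big|Z(I[w]\cup J)_y\big|.
\]
Let $y$ be generic. Adding the faces of $J$ one at a time, Proposition \ref{prop:face} shows that each of these cardinalities is $|Z(I[w])_y|+O(q^{d_i-1/2})$. The main terms cancel, so the bracket in (\ref{eq:square}) is $O(q^{-1/2})$.

By Lemma \ref{lem:count}(2), this bound is uniform outside a negligible set of $y$. The bracket is uniformly $O(1)$ for all $y$, because $Z(I[w])_y$ maps to $X_i$ with bounded fibres. Hence $Q_u(\nu-1)=O(q^{-1})$.
\end{proof}

\section{The algebraic hypergraph regularity lemmas}

\subsection{Combinatorial notions and transfer}

The following definition makes sense for finite chains in $K_q$ and for internal chains in $K$.

\begin{definition}
Let $|u|\geq2$, let $W$ be a $\partial u$-chain, and let $S$ be a nonempty subset of $U=W(u)^-$. Put $f=\I_S-\frac{|S|}{|U|}\I_U$. We say that $S$ is $C$-uniform in $W$ if
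\begin{equation}\label{eq:qr}
\sum_{x\in W((\partial u)[u])}\ \prod_{\iota\in\{0,1\}^u}f(x^\iota)\leq Cq^{-1}|U|^2
\end{equation}
and, for every $\partial u$-chain $W'$ contained in $W$,
\begin{equation}\label{eq:edge}
\left|\frac{|S\cap W'(u)^-|}{|S|}-\frac{|W'(u)^-|}{|U|}\right|\leq Cq^{-2^{-|u|}}.
\end{equation}
\end{definition}

In the language of \cite{CL}, (\ref{eq:qr}) is quasirandomness and (\ref{eq:edge}) is edge-uniformity. Both regularity lemmas will follow from the next statement, which takes place in $K$ with the notation of Sections 3 and 4.

\begin{lemma}\label{lem:uniform}
Let $|u|\geq 2$, let $Z$ be a $\partial u$-chain of components, and let $W$ be an internal chain in $Z$ such that $U=W(u)^-$ is large. Let $Y_1,\dots,Y_k$, with $k\geq1$, be components of $\Om'(u)$ lying above $Z(u)^-$. If an internal set $S\subseteq U$ has the same generic points as $U\cap\bigcup_j\rho_uY_j$, then $S$ is large, and is $C$-uniform in $W$ for some constant $C$.
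\end{lemma}

\begin{proof}
Let $\nu_j$ count the fibres of $Y_j\to Z(u)^-$. By Lemma \ref{lem:basic}(3), $\nu_j=\kappa_j\I_{\rho_uY_j}$ at generic points, for a positive integer $\kappa_j$. By the same lemma, two of the sets $\rho_uY_j$ share either all or none of their generic points, and we may discard repetitions. Put $\alpha=\sum_j\kappa_j^{-1}$. At generic points,
\[
\I_S-\alpha\I_U=\sum_j\kappa_j^{-1}(\nu_j-1)\I_U .
\]
So $\|\I_S-\alpha\I_U\|=O(\e_u)$, by Proposition \ref{prop:nu} and Lemma \ref{lem:box} with $I=\partial u$. Lemma \ref{lem:box}(3) now gives $|S|/|U|=\alpha+O(\e_u)$. Hence $S$ is large and $\|f\|=O(\e_u)$, which is (\ref{eq:qr}). By Lemma \ref{lem:box}(2) and (3), the sum of $f$ over $W'(u)^-$ is $O(\e_uq^{d_u})$, uniformly in $W'$. Dividing by $|S|$ gives (\ref{eq:edge}).
\end{proof}

As in \cite{Hru,CL}, a statement about data over a countable difference field $A$ holds \emph{for almost all $q$} if the data are defined over a finitely generated difference ring $R\subseteq A$ such that the statement holds for all sufficiently large $q$ and all specialisations $R\to K_q$.

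\begin{lemma}\label{lem:transfer}
Consider a statement about the data, their subsets and cardinalities, which involves a constant $C$ and weakens as $C$ grows. Suppose that for every embedding of $A$ in every ultraproduct $K$, its internal version holds for some constant $C$. Then, for some $C$, it holds for almost all $q$.
\end{lemma}

\begin{proof}
Write $A$ as an increasing union of finitely generated difference rings $R_m$. If the conclusion fails, there are $q_m\geq m$ and specialisations $R_m\to K_{q_m}$ for which the statement fails with $C=m$. Their ultraproduct gives an embedding of the field $A$ for which, by \L o\'s's theorem, the statement fails for every $C$.
\end{proof}

\subsection{The \'etale regularity lemma}

\begin{theorem}\label{thm:etale}
Let $\Om$ be an irreducible system on $V$ over a finitely generated perfect inversive difference field $A$. There are a constant $C$ and a surjective refinement of $\Om$ over a finitely generated extension $A'$ of $A$, with irreducible components $Z_1,\dots,Z_N$, such that the following holds for almost all $q$. For every $j$ and every $u\subseteq V$ with $|u|\geq2$, the set $\rho_uZ_j(u)$ is $C$-uniform in $Z_j$. The number $N$ is bounded in terms of the degrees.
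\end{theorem}

\begin{proof}
Embed $A$ in a saturated model of ACFA, and construct $B$ and $\Om'$ over its algebraic closure. Each component $Z_j(V)$ of $\Om'(V)$ projects into a unique component $Z_j(u)$ of each $\Om'(u)$. By Lemma \ref{lem:basic}(1), $Z_j$ is an irreducible system, with polynomials $\mathcal P_u\cup\{P_u\}$. The union of the $Z_j$ is a surjective refinement, since every generic point of $\Om(V)$ lifts to a generic point of $\Om'(V)$. Lemma \ref{lem:basic}(2) bounds $N$.

Any embedding of $B$ in an ultraproduct carries these data to an instance of the construction of Section \ref{sec:refinement}. There Lemma \ref{lem:uniform} applies with $W=Z_j$, since $Z_j(u)^-$ has a component and is therefore large. Lemma \ref{lem:transfer} gives the estimates for almost all $q$, as witnessed by a finitely generated ring $R\subseteq B$. Let $A'\leq B$ be a finitely generated perfect inversive extension of $A$ containing $R$ and the fields of definition of the $Z_j$.
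\end{proof}

\noindent\textbf{Remark:} In \cite{CL} the errors in (\ref{eq:qr}) and (\ref{eq:edge}) are $O(q^{-1/2})$ and $O(q^{-2^{-|u|-1}})$, with constants depending only on the degrees. Our $C$ may depend on $\Om$, but the better exponents absorb it once $q$ is large. So the bounds of \cite{CL} hold for almost all $q$ with implied constant $1$. The same applies to Theorem \ref{thm:classical}.

\subsection{The classical regularity lemma}\label{sec:classical}

A \emph{chain decomposition} of $\Om$ is a partition of each $\Om(u)$ into \emph{cells} such that every projection maps each cell into a cell. We first construct one in $K$, for an arbitrary system over a base field.

Permuting the list $r_u$ permutes the components of $\Om'(u)$. Select one component in each orbit. Define internal sections $s:\Om(u)\to\Om'(u)$ by induction on $|u|$, as follows. In $s(z)$, the lists $r_v$ for $v\subsetneq u$ are those of $s(z_v)$, and $r_u$ is ordered so that $s(z)$ lies in a selected component, whenever this is possible. For generic $z$ it is possible. The maps $s$ commute with the projections.

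Put $z,z'\in\Om(u)$ in the same cell if, for every $v\subseteq u$, the points $s(z_v)$ and $s(z'_v)$ belong to the same components of $\Om'(v)$. This is a chain decomposition. Call a cell \emph{generic} if it contains a generic point. The other cells are negligible.

\begin{lemma}\label{lem:cells}
Let $W$ be an $I$-chain of generic cells.
\begin{enumerate}
\item $W(I)$ is large. In particular, every generic cell is large.
\item Let $I=\partial u$ with $|u|\geq2$. Suppose that an internal set $S\subseteq W(u)^-$ has the same generic points as the image under $\rho_u$ of a nonempty union of generic cells above $W$. Then $S$ is large, and is $C$-uniform in $W$ for some constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
A generic point lies in only one component. So $s$ identifies any chain $W$ of generic cells with a chain $sW$ inside a chain $Z$ of selected components. We claim that, whenever $W(u)$ is defined and $u\neq\emptyset$, there is an integer $\lambda_u\geq1$ with the following property.
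\begin{itemize}
\item[$(*)$] The generic points $y\in Z(u)$ with $y_v\in sW(v)$ for all $v\subsetneq u$ map $\lambda_u$-to-one onto the generic points of $W(u)$.
\end{itemize}
Indeed, if $y=(z,r)$ is such a point, then $y$ and $s(z)$ differ only in the order of $r_u$. So $s(z)$ lies in the selected component of the orbit of $Z(u)$, which is $Z(u)$ itself, and therefore $z\in W(u)$. Conversely, the preimages of a generic $z\in W(u)$ are the reorderings of $s(z)$ which stay in $Z(u)$. Their number does not depend on $z$, since all generic points of $Z(u)$ are isomorphic over $B$.

(1) By $(*)$, each $W(\{i\})$ is large, and so is the product of these sets. Now add the sets $u$ with $|u|\geq2$ one at a time. If $I'$ is the family obtained so far, then $(*)$, Proposition \ref{prop:nu} and Lemma \ref{lem:box} give
\[
\lambda_u|W(I'\cup\{u\})|=\sum_{x\in sW(I')}\nu(x)+O(q^{d_I-1})=|W(I')|+O(\e_uq^{d_I}).
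\]
So largeness is preserved. For a generic cell in $\Om(u)$, take $I$ to be the power set of $u$.

(2) By $(*)$, for each generic cell $W(u)$ above $W$, the set $s(\rho_uW(u))$ has the same generic points as $\rho_uZ(u)\cap sW(u)^-$. By (1), $sW(u)^-$ is large. Apply Lemma \ref{lem:uniform} to $sW$ and $s(S)$.
\end{proof}

\begin{theorem}\label{thm:classical}
Let $\Om$ be an irreducible system on $V$, with $|V|\geq2$, over a finitely generated perfect inversive difference field $A$. There are constants $N$ and $C$, with $N$ bounded in terms of the degrees, such that for almost all $q$ the specialisation of $\Om$ to $K_q$ has a chain decomposition with at most $N$ cells and the following properties.
\begin{enumerate}
\item Each cell in $\Om(u)$ is either large, with at least $q^{d_u}/C$ points, or negligible, with at most $Cq^{d_u-1}$ points.
\item For every $\partial V$-chain $W$ of cells, the set $\rho_V\Om(V)\cap W(V)^-$ either has at most $Cq^{d_V-1}$ points or is $C$-uniform in $W$.
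\item If $|u|\geq2$ and $W(u)$ is a large cell lying above the $\partial u$-chain of cells $W$, then $\rho_uW(u)$ is $C$-uniform in $W$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:transfer} we may work in an ultraproduct containing $A$. Use the decomposition above, over the algebraic closure of $A$. Lemma \ref{lem:basic}(2) bounds the number of cells, and Lemma \ref{lem:cells} gives (1) and (3). The set in (2) is the image under $\rho_V$ of the union of the cells above $W$. If none of these is generic, the set is negligible. Otherwise $W$ consists of generic cells and Lemma \ref{lem:cells}(2) applies.
\end{proof}

\noindent\textbf{Remarks:} (1) Property (2) is part (1) of \cite[Theorem 5.3.3]{CL}, where the exponent $d_V-1$ is written $|V|-1$, its value when every $d_i$ is $1$. Property (3) contains parts (2) and (3) of that theorem. Negligible cells do not appear there because the varieties are first altered by $O(q^{d_u-1})$ points; see the paragraph before \cite[Lemma 5.3.2]{CL}. Deleting our negligible cells is such an alteration, and it leaves a chain.

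(2) Some alteration is needed for general systems. Take $t^2=xy(x-y-1)^2$ in the fixed field, with $q$ odd. Property (2) forces the quadratic character to be almost constant on each large vertex cell. The line $x=y+1$, $t=0$ then has points above pairs of cells which carry no large cell. For hypergraphs this does not happen, as we now show.

\subsection{Definable hypergraphs}

To reach arbitrary definable sets we need the description of types in ACFA. For a base field $A$, let $A\gen{a}^e$ be the union of the difference subfields of $K$ of finite degree over $A\gen{a}$. By \cite[(1.5) and (2.8)]{CH}, two tuples $a,a'$ have the same type over $A$ if some difference isomorphism $A\gen{a}^e\to A\gen{a'}^e$ over $A$ sends $a$ to $a'$.

\begin{lemma}\label{lem:QE}
Let $D$ be an $A$-definable subset of a variety $X$ over $A$. There is an invariant polynomial $P$ on $X$ with the following property. Let $a,a'\in X$ be generic, and suppose that $a\mapsto a'$ extends to a difference isomorphism over $A$ between the splitting fields of $P(a;t)$ over $A\gen{a}$ and of $P(a';t)$ over $A\gen{a'}$. Then $a\in D$ if and only if $a'\in D$.
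\end{lemma}

\begin{proof}
Such an isomorphism exists exactly when $(a,r)$ and $(a',r')$ have the same quantifier-free type over $A$, for some lists $r,r'$ of the roots. The invariant polynomials form a countable set closed under products. So if the lemma fails, saturation gives generic points $a\in D$ and $a'\notin D$ which admit such an isomorphism for every $P$. There are finitely many isomorphisms for each $P$, so K\"onig's lemma gives a compatible choice. By Lemma \ref{lem:poly}, its union is an isomorphism $A\gen{a}^e\to A\gen{a'}^e$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:definable}
For all $n\geq2$ and $M$ there is $C$ such that the following holds for $q\geq C$. Let $V=\{1,\dots,n\}$. Let $D_1,\dots,D_n\neq\emptyset$ and $\phi\subseteq\prod_iD_i$ be definable in $K_q$, with parameters, by formulas of length at most $M$. Suppose that all coordinates of points of the $D_i$ are zeros of one nonzero difference polynomial of order and degree at most $M$. Then the products $D_u=\prod_{i\in u}D_i$, for $u\subsetneq V$, have a chain decomposition such that:
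\begin{enumerate}
\item each cell in $D_u$ has at least $|D_u|/C$ points and, if $|u|\geq2$, is $C$-uniform in the chain of cells below it;
\item for every $\partial V$-chain $W$ of cells, $\phi\cap W(V)^-$ either has at most $C|D_V|/q$ points or is $C$-uniform in $W$.
\end{enumerate}
\end{corollary}

The difference polynomial $\si(x)-x$ gives the case of finite fields.

\begin{proof}
Otherwise take an ultraproduct of counterexamples with $C\to\infty$. It is enough to find an internal decomposition there which works with some standard $C$.

Let $A$ be a base field containing the parameters. The points of $D_i$ have finite dimension over $A$. By saturation, $D_i$ is covered by the loci of finitely many of its points. Let $X_i$ be the union of these loci, so that $D_i$ contains a generic point of $X_i$. Apply Section \ref{sec:classical} to the system $\Om(u)=X_u$. In doing so, choose base points independent from those generic points, and multiply $P$ by the polynomials which Lemma \ref{lem:QE} gives for $\phi$ and for the $D_i$.

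If $a,a'$ are generic points of one cell, then $s(a)\cong_Bs(a')$. So the generic points of a cell in $X_u$ lie all inside or all outside $D_u$, and likewise for $\phi$ when $u=V$. Keep the generic cells whose generic points lie in $D_u$. Every $\partial u$-chain $W$ of kept cells has a kept cell above it. For $|u|=1$ this holds because $D_i$ has a generic point. For $|u|\geq2$ it holds because $W(u)^-$ is large by Lemma \ref{lem:cells}(1), and so has a generic point.

By induction on $|u|$, assign internally to each $x\in D_u$ a kept cell lying above the cells assigned to the $x_v$, $v\subsetneq u$. Use the cell containing $x$ whenever this is allowed, as it always is for generic $x$. This defines a chain decomposition of the $D_u$, whose cells differ from the kept cells by negligible sets.

For the kept cells, both assertions follow from Lemma \ref{lem:cells}. A negligible change in large sets alters the sum in (\ref{eq:qr}) by $O(q^{2d_u-1})$ and the ratios in (\ref{eq:edge}) by $O(q^{-1})$. So the assertions hold for the new cells as well.
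\end{proof}

\begin{thebibliography}{Gow07}

\bibitem[CH99]{CH}
Z.~Chatzidakis and E.~Hrushovski.
\newblock Model theory of difference fields.
\newblock {\em Trans. Amer. Math. Soc.}, 351(8):2997--3071, 1999.

\bibitem[CL22]{CL}
A.~Chevalier and E.~Levi.
\newblock An algebraic hypergraph regularity lemma.
\newblock arXiv:2204.01158, 2022.

\bibitem[Coh56]{Cohn56}
R.~M. Cohn.
\newblock An invariant of difference field extensions.
\newblock {\em Proc. Amer. Math. Soc.}, 7:656--661, 1956.

\bibitem[Coh65]{Cohn65}
R.~M. Cohn.
\newblock {\em Difference Algebra}.
\newblock Interscience, New York, 1965.

\bibitem[DT17]{DT}
M.~D{\v z}amonja and I.~Toma{\v s}i{\'c}.
\newblock Graphons arising from graphs definable over finite fields.
\newblock arXiv:1707.06296, 2017.

\bibitem[Gow06]{Gowers06}
W.~T. Gowers.
\newblock Quasirandomness, counting and regularity for 3-uniform hypergraphs.
\newblock {\em Combin. Probab. Comput.}, 15:143--184, 2006.

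\bibitem[Gow07]{Gowers07}
W.~T. Gowers.
\newblock Hypergraph regularity and the multidimensional Szemer\'edi theorem.
\newblock {\em Ann. of Math.}, 166(3):897--946, 2007.

\bibitem[GT08]{GT}
B.~Green and T.~Tao.
\newblock The primes contain arbitrarily long arithmetic progressions.
\newblock {\em Ann. of Math.}, 167(2):481--547, 2008.

\bibitem[Hru22]{Hru}
E.~Hrushovski.
\newblock The elementary theory of the Frobenius automorphisms.
\newblock arXiv:math/0406514, 2004, revised 2022.

\bibitem[Ish06]{Ishigami}
Y.~Ishigami.
\newblock A simple regularization of hypergraphs.
\newblock arXiv:math/0612838, 2006.

\bibitem[May67]{May}
J.~P. May.
\newblock {\em Simplicial Objects in Algebraic Topology}.
\newblock Van Nostrand, Princeton, 1967.

\bibitem[PS13]{PS}
A.~Pillay and S.~Starchenko.
\newblock Remarks on Tao's algebraic regularity lemma.
\newblock arXiv:1310.7538, 2013.

\bibitem[PS24]{PSt}
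A.~Pillay and A.~Stonestrom.
\newblock An arithmetic algebraic regularity lemma.
\newblock arXiv:2412.11206, 2024.

\bibitem[SV22]{SV}
K.~V. Shuddhodan and Y.~Varshavsky.
\newblock The Hrushovski--Lang--Weil estimates.
\newblock {\em Algebraic Geometry}, 9, 2022. arXiv:2106.10682.

\bibitem[Tao15]{Tao}
T.~Tao.
\newblock Expanding polynomials over finite fields of large characteristic, and a regularity lemma for definable sets.
\newblock {\em Contrib. Discrete Math.}, 10(1), 2015. arXiv:1211.2894.

\end{thebibliography}

\end{document}
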